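\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Gradient estimates for multiplicative L\'evy noises]
{Gradient Estimates for SDEs Driven by Multiplicative L\'evy Noises: a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the SDEs with non-degenerate multiplicative pure jump noise whose semigroup satisfies $\|\nabla P_tf\|_\infty\le Ct^{-1/\alpha}\|f\|_\infty$ for small $t$. Let $\alpha>1$, let the diffusion coefficient be Lipschitz, and let the drift be bounded and H\"older continuous. Then the estimate holds if and only if it holds for the driving L\'evy process, whatever the L\'evy measure is. The same is true for $\alpha=1$ under a logarithmic moment condition. For unbounded drifts the criterion involves integrals of the noise along the flow of the drift, and it cannot be reduced to the noise alone. For $\gamma$-H\"older diffusion coefficients the exact range of the equivalence is $\alpha(1+\gamma)\ge2$. For every $\alpha<1$, smooth coefficients can destroy even the strong Feller property.
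\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

This paper concerns the smoothing properties of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t,\qquad X_0=x\in\R^d .
\end{equation}
Here $Z$ is a pure jump L\'evy process on $\R^d$ with L\'evy measure $\nu$ and exponent
$$\phi_Z(\xi)=\int\big(1-e^{i\langle\xi,z\rangle}+i\langle\xi,z\rangle\I_{\{|z|\le1\}}\big)\,\nu(dz).$$
We write $P_tf(x)=\Ee^xf(X_t)$ for $f\in B_b(\R^d)$. Two hypotheses are in force everywhere.
\begin{itemize}
\item For each initial distribution, the weak solution of \eqref{sde} is unique in law.
\item There are $\beta,\gamma\in(0,1]$ and $\Lambda\ge1$ such that, whenever $|x-y|\le1$,
\begin{equation}\label{H}
\begin{gathered}
\|\sigma(x)\|\vee\|\sigma(x)^{-1}\|\le\Lambda,\\
\|\sigma(x)-\sigma(y)\|\le\Lambda|x-y|^\gamma,\qquad |b(x)-b(y)|\le\Lambda|x-y|^\beta .
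\end{gathered}
\end{equation}
\end{itemize}
The drift may be unbounded.

Our starting point is a theorem of Liang and Wang \cite[Theorem 1.1]{LW}. They take $\gamma=1$ and $\beta>1-\alpha$, and assume that $\nu(dz)\ge c|z|^{-d-\alpha}dz$ on a ball around the origin, or on a slab $\{0<z_1\le\eta\}$ if $\sigma$ is diagonal. For $\alpha\in(1,2)$ and small $t$, they bound the Lipschitz constant of $P_tf$ by
\begin{equation}\label{LWbound}
C_\theta\big(t^{-1}\log^{1+\theta}(1/t)\big)^{1/\alpha}\|f\|_\infty,\qquad\theta>0 .
\end{equation}
For $\alpha\le1$ they obtain H\"older estimates of every order below $\alpha$. Their coupling matches single jumps, so it needs $\nu$ to overlap with its own translates; see also \cite{LSW,LuW}.

Estimates for other classes of multiplicative noises are known. Subordinated Brownian motions are treated in \cite{WXZ}, and noises with independent coordinates in \cite{KR,KRS}. Chen, Hao and Zhang \cite{CHZ} proved the gradient estimate with the rate $t^{-1/\alpha}$ for cylindrical $\alpha$-stable noise with $\alpha>1/2$, Lipschitz $\sigma$ and bounded $b$. Kulczycki, Kulik and Ryznar \cite{KKR} considered equations without drift whose noise has independent symmetric coordinates, with lower and upper scaling indices $\alpha$ and $p$. Under the condition $p<\alpha(1+\gamma)$ they proved H\"older and Lipschitz estimates, with an arbitrarily small loss in the power of $t$. All these are sufficient conditions that prescribe the shape of $\nu$. For additive noise it is common to assume instead a gradient bound for $Z$ itself, as in \cite{CSZ}; such bounds are derived from the symbol in \cite{SSW}.

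Our aim is a condition that is necessary as well as sufficient. To state it, call $a:[0,1]\to[0,\infty)$ an \emph{$\alpha$-rate} if it is continuous and strictly increasing, $a(0)=0$, and
$$a(t)\le c_a\,a(t/2),\qquad a(t)\ge c\,t^{1/\alpha}\qquad(0<t\le1)$$
for some constants $c_a,c>0$. The main example is $a(t)=t^{1/\alpha}$. Let $(\M_t)_{0<t\le1}$ be sets of probability measures on $\R^d$. We say that they have the \emph{overlap property} if there is $\eps_0\in(0,1)$ such that
\begin{equation}\label{overlap}
\big(\mu\wedge(\delta_v*\mu)\big)(\R^d)\ge\eps_0\quad\text{for all }t\le\eps_0,\ \mu\in\M_t,\ |v|\le\eps_0a(t).
\end{equation}
The left hand side equals $1-\frac12\|\delta_v*\mu-\mu\|_{\Var}$.

\begin{theorem}\label{T1}
Let $\alpha\in[1,2)$, let $a$ be an $\alpha$-rate, and let $\alpha(1+\gamma)\ge2$; the last condition always holds if $\sigma$ is Lipschitz. The exponent $\beta\in(0,1]$ and the measure $\nu$ are arbitrary, except that for $\alpha=1$ we assume $\int_{\{|z|>1\}}\log|z|\,\nu(dz)<\infty$. The following statements are equivalent.
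\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $f\in B_b(\R^d)$ and $t>0$, $P_tf\in C^1$ and
$$\|\nabla P_tf\|_\infty\le \frac{C}{a(t\wedge1)}\|f\|_\infty .$$
\item[(ii)] $\displaystyle\lim_{\delta\to0}\limsup_{t\to0}\sup_{|x-y|\le\delta a(t)}\|\delta_xP_t-\delta_yP_t\|_{\Var}=0$.
\item[(iii)] The laws of $\int_0^t\sigma(\varphi_s)\,dZ_s$, where $\varphi$ runs over all solutions of $\varphi'=b(\varphi)$, have the overlap property.
\end{itemize}
They imply the next two statements, which are equivalent to each other.
\begin{itemize}
\item[(iv)] The laws of $Z_t$ have the overlap property.
\item[(v)] The semigroup $f\mapsto\Ee f(\cdot+Z_t)$ of the noise satisfies {\rm(i)}.
\end{itemize}
If $b$ is bounded, all five statements are equivalent.
\end{theorem}

Thus, for bounded drifts, the equation admits exactly the same $\alpha$-rates as its noise. The theorem applies, for instance, to L\'evy measures carried by a single curve (Example \ref{curve}).

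Theorem \ref{T1} is the case $\nu_0=\nu$, $p=q=2$ of the next result, which covers all $\alpha\in(0,2)$. The large jumps enter it through the condition
\begin{equation}\label{mom}
\int_{\{|z|>1\}}m(|z|)\,\nu(dz)<\infty,\qquad
m(r)=\begin{cases}1,&\alpha>1,\\ \log r,&\alpha=1,\\ r^{(1-\alpha)/\gamma},&\alpha<1,\end{cases}
\end{equation}
which is void for $\alpha>1$.

\begin{theorem}\label{T2}
Let $\alpha\in(0,2)$, let $a$ be an $\alpha$-rate, and let $Z^0$ be a pure jump L\'evy process with L\'evy measure $\nu_0\le\nu$. Assume that, for some $q\in[1,2]$ and $p\in(\alpha,q]$,
\begin{equation}\label{index}
\begin{gathered}
\int_{\{|z|\le1\}}|z|^p\,\nu_0(dz)+\int_{\{|z|\le1\}}|z|^q\,\nu(dz)<\infty,\\
\frac\gamma p+\frac1q\ge\frac1\alpha,\qquad \frac\beta p+1\ge\frac1\alpha .
\end{gathered}
\end{equation}
\begin{itemize}
\item[(1)] Suppose that {\rm(iii)} holds with $Z^0$ in place of $Z$, or that $b$ is bounded and {\rm(iv)} holds with $Z^0$ in place of $Z$. Then, for each $\theta\in(0,1)$ with $\theta\le\alpha$,
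\begin{equation}\label{holder}
|P_tf(x)-P_tf(y)|\le C\|f\|_\infty\Big(\frac{|x-y|}{a(t\wedge1)}\Big)^\theta .
\end{equation}
If \eqref{mom} holds too, then so does the gradient estimate {\rm(i)}.
\item[(2)] If $\nu_0=\nu$ and \eqref{mom} holds, then {\rm(i)--(v)} are related as in Theorem $\ref{T1}$.
\end{itemize}
\end{theorem}

It is natural to ask whether (v) implies (i) with no restriction on $\alpha$, $\gamma$ or the size of $b$. It does not.

\begin{theorem}\label{T3}
Let $a(t)=t^{1/\alpha}$. In each case below there are a L\'evy process $Z$ with bounded jumps that satisfies {\rm(v)}, and smooth coefficients that satisfy \eqref{H}, with the stated properties.
\begin{itemize}
\item[(1)] Let $d=2$ and $\alpha\in(0,1)$. The drift is constant, $\sigma\in C_b^\infty$, $\nu(|z|>r)\le Cr^{-2\alpha}$, and $P_t$ is not strong Feller for any $t>0$.
\item[(2)] Let $d=1$, $\gamma\in(0,1]$, $p\in(1,2]$ and $0<\alpha<p/(1+\gamma)$. The drift is zero, $\int|z|^p\,\nu(dz)<\infty$, and {\rm(ii)} fails.
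\item[(3)] Let $d=1$ and $\alpha\in[1,2)$. The drift is $b(x)=-x$, $\sigma\in C_b^\infty$, and {\rm(ii)} fails.
\end{itemize}
\end{theorem}

Consider equations without drift, and noises with bounded jumps and $\int|z|^p\,\nu(dz)<\infty$, where $1\vee\alpha<p\le2$. By Theorems \ref{T2} and \ref{T3}(2), the gradient estimate with rate $t^{-1/\alpha}$ always passes from the noise to the equation if and only if $\alpha(1+\gamma)\ge p$. This is the balance condition of \cite{KKR} with its endpoint included. Theorem \ref{T3}(3) shows that (iii) cannot be replaced by (iv) when the drift is unbounded.

We also record two explicit criteria, both valid for unbounded drifts.

\begin{corollary}\label{C}
\begin{itemize}
\item[(1)] Let $\alpha\in(1,2)$ and $\alpha(1+\gamma)>2$. If
\begin{equation}\label{symbol}
\liminf_{|\xi|\to\infty}|\xi|^{-\alpha}\operatorname{Re}\phi_Z(\xi)>0,
\end{equation}
then $\|\nabla P_tf\|_\infty\le C\big(t^{-1}\log(e/t)\big)^{1/\alpha}\|f\|_\infty$ for $t\le1$. Conversely, {\rm(i)} with $a(t)=t^{1/\alpha}$ implies \eqref{symbol}.
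\item[(2)] Let $\alpha\in(0,2)$, $\beta>1-\alpha$ and $\gamma>1-\alpha/2$. Suppose that, near the origin, $\nu$ dominates an $\alpha$-stable L\'evy measure whose support spans $\R^d$. Then \eqref{holder} holds with $a(t)=t^{1/\alpha}$, and so does {\rm(i)} under \eqref{mom}.
\end{itemize}
\end{corollary}

Part (1) gives \eqref{LWbound}, even with $\theta=0$, under the symbol bound alone. By Theorem \ref{T3}(3), the logarithm cannot simply be deleted in this generality. Part (2) contains the small time estimates of \cite[Theorem 1.1]{LW}, with no logarithm and with no need for $\sigma$ to be diagonal.

Some questions are left open. When $\alpha(1+\gamma)<2$ we have a characterization only under \eqref{index}, not for all L\'evy measures. We do not claim that \eqref{mom}, the condition on $\beta$ in \eqref{index}, or the power of the logarithm in Corollary \ref{C}(1) is optimal.

The proof couples whole time intervals instead of single jumps, and several of its ingredients are borrowed. Freezing the coefficient over a short time to exploit the smoothness of the noise follows Debussche and Fournier \cite{DF}. Inequalities with a small Lipschitz remainder, such as \eqref{flat} below, come from Hairer and Mattingly \cite{HM}. The extraction of a Bernoulli component is Mineka's coupling, see \cite{Lin}; it was applied to L\'evy processes in \cite{SW}. Applying a H\"older estimate to differences is a standard device in elliptic regularity \cite[Section 5.3]{CC}. The main step here is that a purely qualitative bound at the scale $a(t)$ improves itself to the gradient estimate. This is why no rate of convergence is needed in the freezing argument, and why the endpoint $\alpha(1+\gamma)=2$ is reached.

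Section \ref{S2} constructs two couplings. Section \ref{S3} contains estimates on shifted laws, and Section \ref{S4} proves the self-improvement. The proofs of the main results and the examples are in Section \ref{S5}.

\section{Coupling processes}\label{S2}

We write $\|g\|=\|g\|_\infty$, $D_vg=g(\cdot+v)-g$, and $[g]_\theta=\sup_{v\ne0}|v|^{-\theta}\|D_vg\|$ for $\theta\in(0,1]$. After multiplying $a$ by a constant, we may assume that $a(t)\ge t^{1/\alpha}$. In Sections \ref{S2} and \ref{S4}, $q\in[1,2]$ satisfies $\int_{\{|z|\le1\}}|z|^q\,\nu(dz)<\infty$ and
\begin{equation}\label{kappa}
\kappa:=\min\Big\{\frac1q-\frac{1-\gamma}\alpha,\ 1-\frac{1-\beta}\alpha\Big\}>0 .
\end{equation}
This follows from \eqref{index}, because $p>\alpha$. The full condition \eqref{index} is used only in Lemma \ref{freeze}.

\subsection{Removal of large jumps}
We use three results of K\"uhn \cite[Theorem 1.1 and Section 3]{Ku}, applied to the L\'evy process $(t,Z_t)$. A L\'evy-driven SDE with a continuous coefficient of linear growth has a non-explosive weak solution. If uniqueness in law holds for all initial distributions, it still holds after the jumps of size larger than $1$ are deleted from the noise. Finally, under such uniqueness the semigroup is strongly continuous on $C_0(\R^d)$, provided $\nu(\{z:|x+\sigma(x)z|<r\})\to0$ as $|x|\to\infty$ for all $r>0$. The last condition holds here since $\sigma$ is bounded.

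Let $Q_t$ be the semigroup of the equation without large jumps, and put
$$\lambda=\nu(|z|>1),\qquad Bg(x)=\int_{\{|z|>1\}}g(x+\sigma(x)z)\,\nu(dz).$$
Conditioning on the first large jump gives
\begin{equation}\label{duhamel}
P_tf=e^{-\lambda t}Q_tf+\int_0^te^{-\lambda s}Q_sBP_{t-s}f\,ds .
\end{equation}
A large jump occurs before time $t$ with probability at most $\lambda t$. Hence deleting these jumps affects neither (ii) nor the overlap properties (iii) and (iv). In the rest of this section $\nu$ is carried by the unit ball.

\subsection{Synchronous coupling}
Cutting a segment into pieces of length at most $\rho\in(0,1]$, we obtain from \eqref{H} that, for all $x,y$,
\begin{equation}\label{chain}
\begin{split}
|b(x)-b(y)|&\le\Lambda\rho^{\beta-1}(\rho+|x-y|),\\
\|\sigma(x)-\sigma(y)\|&\le\Lambda\rho^{\gamma-1}(\rho+|x-y|).
\end{split}
\end{equation}
By \eqref{kappa},
\begin{equation}\label{small}
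h\rho^{\beta-1}+h^{1/q}\rho^{\gamma-1}\le2h^\kappa\qquad\text{if }h^{1/\alpha}\le\rho\le1 .
\end{equation}
For fixed $h\le1$, let $\|Y\|_*=(\Ee\sup_{s\le h}|Y_s|^q)^{1/q}$. If $M$ is a compensated sum of jumps with intensity $\mu\le\nu$ and $H$ is predictable, then
\begin{equation}\label{bdg}
\Big\|\int_0^\cdot H\,dM\Big\|_*\le C\Big(h\int|z|^k\,\mu(dz)\Big)^{1/k}\|H\|_*,\qquad k\in\{q,2\}.
\end{equation}
For $k=q$ this is the Burkholder--Davis--Gundy inequality together with the subadditivity of $r\mapsto r^{q/2}$. For $k=2$ it is the inequality $\Ee\sup|N|^q\le C\Ee\langle N\rangle^{q/2}$, valid for $q\le2$; see \cite{LLP}. All norms $\|\cdot\|_*$ below are finite, since the jumps are bounded and the coefficients grow at most linearly.

\begin{lemma}\label{sync}
For all small $h$, all $v\in\R^d$, $\theta\in(0,1]$ and $g\in B_b(\R^d)$,
\begin{equation}\label{comm}
\|D_vQ_hg-Q_hD_vg\|\le C[g]_\theta\,h^{\kappa\theta}\big(|v|+h^{1/\alpha}\big)^\theta .
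\end{equation}
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a weak solution of two copies of \eqref{sde} with the same noise, started from $(x,x+v)$. By uniqueness, both components have the semigroup $Q_t$. Put $V=Y-X-v$. Using \eqref{chain} with $\rho=h^{1/\alpha}$, and then \eqref{bdg} and \eqref{small}, we get
$$\|V\|_*\le Ch^\kappa\big(h^{1/\alpha}+|v|+\|V\|_*\big).$$
For small $h$ the last term can be absorbed. Since
$$(D_vQ_hg-Q_hD_vg)(x)=\Ee\big[g(Y_h)-g(X_h+v)\big],$$
the claim follows from Jensen's inequality.
\end{proof}

\subsection{Coupling with a frozen integral}

\begin{lemma}\label{freeze}
Assume \eqref{index} and let $K\ge0$. There is a function $\eps(h)$, tending to $0$ as $h\to0$, with the following property. Let $\varphi$ be a $C^1$ curve with $|\varphi'-b(\varphi)|\le K$, and let $h$ be small. Then one can realize $Z^0$, a solution $X$ started from $\varphi_0$, and a random variable $\Xi$ independent of $Z^0$, in such a way that
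$$\Pp\Big(\Big|X_h-\Xi-\int_0^h\sigma(\varphi_s)\,dZ^0_s\Big|>\eps(h)h^{1/\alpha}\Big)\le\eps(h).$$
If $\nu_0=\nu$, then $\Xi$ is deterministic.
\end{lemma}

\begin{proof}
Take a weak solution driven by $Z=Z^0+Z^1$, where $Z^1$ is independent of $Z^0$ and has L\'evy measure $\nu-\nu_0$. By \eqref{chain} with $\rho=1$ and \eqref{bdg},
$$\|X-\varphi\|_*\le Ch(1+\|X-\varphi\|_*)+Ch^{1/q}.$$
So $\|X-\varphi\|_*\le Ch^{1/q}$ for small $h$. As $\sigma$ is globally $\gamma$-H\"older continuous,
\begin{equation}\label{sig}
\|\sigma(X)-\sigma(\varphi)\|_*\le Ch^{\gamma/q}.
\end{equation}

(1) We first choose a truncation level. The function $\rho^p(1\wedge|z|^2/\rho^2)$ is at most $|z|^p$ and tends to $0$ with $\rho$. Hence, for each fixed $c>0$, the quantity
$$\omega=h\int\big(1\wedge|z|^2/\rho^2\big)\,\nu_0(dz)$$
tends to $0$ with $h$ when $\rho=ch^{1/p}$. Since $\omega$ decreases in $\rho$ and $\alpha<p$, a diagonal argument gives $\rho=\rho(h)$ such that
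$$h^{1/\alpha}\le\rho=o(h^{1/p}),\qquad \omega\to0 .$$
Let $\tau$ be the time of the first jump of $Z^0$ larger than $\rho$, and let $M$ be the compensated sum of the other jumps of $Z^0$. Put $m_0=-\int_{\{|z|>\rho\}}z\,\nu_0(dz)$. Then $\Pp(\tau\le h)\le\omega$, and $Z^0_s=M_s+m_0s$ for $s<\tau$. By H\"older's inequality,
$$h|m_0|\le\Big(h\int|z|^q\,\nu_0(dz)\Big)^{1/q}\omega^{1-1/q}\le Ch^{1/q}.$$
With $W_s=Z^1_s+m_0s$, we therefore obtain from \eqref{bdg} that
\begin{equation}\label{two}
\Big\|\int_0^\cdot H\,dW\Big\|_*\le Ch^{1/q}\|H\|_*,\qquad \Big\|\int_0^\cdot H\,dM\Big\|_*\le C\rho\|H\|_* .
\end{equation}

(2) Let $b_\rho$ and $\sigma_\rho$ be mollifications of $b$ and $\sigma$ at scale $\rho$. They are Lipschitz, and \eqref{chain} holds for $b(x)-b_\rho(y)$ and $\sigma(x)-\sigma_\rho(y)$ with $2\Lambda$ in place of $\Lambda$. Let $\Phi$ be the strong solution of
$$d\Phi_s=b_\rho(\Phi_s)\,ds+\sigma_\rho(\Phi_{s-})\,dW_s,\qquad\Phi_0=\varphi_0 .$$
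It is a functional of $Z^1$. Define $U_t=\int_0^t\sigma(\varphi_s)\,dM_s$ and
\begin{align*}
R_t={}&\int_0^{t\wedge\tau}\big(b(X_s)-b_\rho(\Phi_s)\big)\,ds+\int_0^{t\wedge\tau}\big(\sigma(X_{s-})-\sigma_\rho(\Phi_{s-})\big)\,dW_s\\
&+\int_0^{t\wedge\tau}\big(\sigma(X_{s-})-\sigma(\varphi_s)\big)\,dM_s .
\end{align*}
For $t<\tau$ we have $X_t-\Phi_t=U_t+R_t$. Also $\|U\|_*\le C\rho$. Hence \eqref{sig} and \eqref{two} give
$$\|R\|_*\le C\big(h\rho^{\beta-1}+h^{1/q}\rho^{\gamma-1}\big)\big(\rho+\|R\|_*\big)+C\rho h^{\gamma/q}.$$
By \eqref{small}, the term $\|R\|_*$ on the right can be absorbed. Moreover $\rho\le h^{1/p}\le h^{1/q}$, so $\rho h^{\gamma/q}\le\rho^\gamma h^{1/q}$. Thus, by \eqref{index},
$$\|R\|_*\le C\big(h\rho^\beta+h^{1/q}\rho^\gamma\big)=o\big(h^{1+\beta/p}+h^{1/q+\gamma/p}\big)=o(h^{1/\alpha}),$$
uniformly in $\varphi$. The lemma follows with $\Xi=\Phi_h-\int_0^h\sigma(\varphi_s)m_0\,ds$. If $\nu_0=\nu$, then $Z^1=0$ and $\Xi$ is deterministic.
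\end{proof}

\section{Preliminary estimates on shifted laws}\label{S3}

Call a family $(\M_h)$ of sets of probability measures \emph{flat} if for every $\eta>0$ there is $\delta>0$ with the following property. For every $\eps>0$ and all sufficiently small $h$,
\begin{equation}\label{flat}
|\mu(D_vg)|\le\eta\|g\|+\eps\,a(h)[g]_1
\end{equation}
whenever $\mu\in\M_h$, $|v|\le\delta a(h)$, and $g$ is bounded and Lipschitz.

Flatness is preserved when the measures are convolved with arbitrary probability measures. It is also preserved by errors of the size found in Lemma \ref{freeze}. Indeed, such an error changes $\mu(D_vg)$ by at most $4\eps(h)\|g\|+2\eps(h)a(h)[g]_1$.

\begin{lemma}\label{contract}
Let $(\M_h)$ be flat, $\theta\in(0,1)$ and $c>0$. There is $\delta>0$ such that, for all small $h$, all $\mu\in\M_h$ and all bounded $g$,
$$|\mu(D_vg)|\le c\,|v|^\theta[g]_\theta\qquad\text{if }|v|=\delta a(h).$$
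\end{lemma}

\begin{proof}
Let $[g]_\theta=1$. Choose an integer $N$ with $N^{\theta-1}\le c/3$. Let $\delta_0$ correspond to $\eta=c/3$ in \eqref{flat}, and put $\delta=\delta_0/N$. Let $g_1$ be a mollification of $g$ at the scale $\ell=\eps a(h)$, so that
$$\|g-g_1\|\le\ell^\theta,\qquad[g_1]_\theta\le1,\qquad[g_1]_1\le C\ell^{\theta-1}.$$
We use the identity
$$ND_v=D_{Nv}-\sum_{j=0}^{N-1}D_{jv}D_v,$$
and apply \eqref{flat} to the function $D_vg_1$ and the shifts $jv$. This gives
$$|\mu(D_vg)|\le2\ell^\theta+N^{\theta-1}|v|^\theta+\eta|v|^\theta+2C\ell^\theta .$$
Since $\ell=\eps|v|/\delta$, it remains to take $\eps$ small.
\end{proof}

The next lemma iterates this contraction. It needs only qualitative continuity in advance.

\begin{lemma}\label{iterate}
Let $\theta\in(0,1)$, $\delta>0$ and $T\le1$. Let $w$ be positive and non-increasing on $(0,T]$, with $w(t/2)\le c_aw(t)$. Let $(u_t)_{0<t\le T}$ be uniformly bounded and uniformly equicontinuous. Assume that, for $0<h\le t/2$, we have $u_t=Ku_{t-h}$ for some Markov kernel $K$ satisfying
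\begin{equation}\label{step}
\|D_vKg\|\le\frac1{2c_a}|v|^\theta[g]_\theta\qquad\text{for }|v|=\delta a(h)\text{ and all bounded }g.
\end{equation}
If $\|D_vu_t\|\le w(t)|v|^\theta$ whenever $t\le T$ and $|v|\ge\delta a(t/2)$, then $[u_t]_\theta\le w(t)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $L\ge1$ be the least number such that
$$\|D_vu_t\|\le\eps+Lw(t)|v|^\theta\qquad\text{for all }t\le T\text{ and all }v.$$
It is finite by equicontinuity, boundedness and $w\ge w(T)$. If $0<|v|<\delta a(t/2)$, choose $h<t/2$ with $|v|=\delta a(h)$, and set
$$g(x)=\inf_y\big\{u_{t-h}(y)+Lw(t-h)|x-y|^\theta\big\}.$$
Then $0\le u_{t-h}-g\le\eps$ and $[g]_\theta\le c_aLw(t)$. By \eqref{step},
$$\|D_vu_t\|\le\eps+\tfrac12Lw(t)|v|^\theta .$$
Together with the assumption for the other $v$, this shows that $L\le1\vee(L/2)$. So $L=1$, and we let $\eps\to0$.
\end{proof}

Let $\mathcal A$ be a set of bounded measurable matrix-valued functions on $[0,\infty)$ that is closed under the time shifts $A\mapsto A_{s+\cdot}$. The sets $\M_t$ of laws of $\int_0^tA_s\,dZ_s$, $A\in\mathcal A$, will be called a \emph{frozen family}. The families in (iii) and (iv) are of this kind.

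\begin{proposition}\label{equiv}
A frozen family has the overlap property if and only if it is flat.
\end{proposition}

\begin{proof}
(1) Assume \eqref{overlap}. Let $n=2^k$, $h\le\eps_0$ and $0<|v|\le\eps_0c_a^{-k}a(h)$, so that $|v|\le\eps_0a(h/n)$. Each $\mu\in\M_h$ is a convolution $\mu_1*\dots*\mu_n$ with $\mu_i\in\M_{h/n}$.

The measure $\pi_i=\mu_i\wedge(\delta_v*\mu_i)$ has mass at least $\eps_0$. Both $\pi_i$ and $\delta_{-v}*\pi_i$ are dominated by $\mu_i$, and hence so is their average. With $\pi=\frac12(\delta_0+\delta_v)$, we can therefore write
$$\mu_i=\eps_0\,\mu_i'*\pi+(1-\eps_0)\mu_i''$$
for some probability measures $\mu_i'$ and $\mu_i''$. Next,
$$\|\delta_v*\pi^{*j}-\pi^{*j}\|_{\Var}=2^{1-j}\max_l\binom jl\le\frac2{\sqrt{j+1}} .$$
If $N$ is binomial with parameters $n$ and $\eps_0$, it follows that
$$\|\delta_v*\mu-\mu\|_{\Var}\le2\,\Ee(N+1)^{-1/2}\le2\big((n+1)\eps_0\big)^{-1/2}.$$
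Taking $k$ large gives \eqref{flat}, even without its last term.

(2) Assume flatness. Take $\delta$ from Lemma \ref{contract} with $\theta=1/2$ and $c=1/(2c_a)$. For small $T$, $A\in\mathcal A$ and $f\in C_0(\R^d)$ with $\|f\|\le1$, put
$$u_t(x)=\Ee f\Big(x+\int_{T-t}^TA_s\,dZ_s\Big).$$
Then $u_t$ is obtained from $u_{t-h}$ by averaging over shifts with a law in $\M_h$, so \eqref{step} holds. Lemma \ref{iterate} applies with $w(t)=2(c_a/(\delta a(t)))^{1/2}$. Taking $t=T$ and the supremum over $f$, we get
$$\|\delta_v*\mu-\mu\|_{\Var}\le2\Big(\frac{c_a|v|}{\delta a(T)}\Big)^{1/2},\qquad\mu\in\M_T .$$
This implies \eqref{overlap}.
\end{proof}

\section{Regularity via coupling}\label{S4}

In this section we assume \eqref{kappa}, and that the family $\M_h=\{\delta_xQ_h:x\in\R^d\}$ is flat.

\subsection{Bounded jumps}

\begin{proposition}\label{grad}
For each $\theta\in(0,1)$ there are $T,C>0$ such that, for all $t\le T$ and $f\in B_b(\R^d)$, we have $Q_tf\in C^1$ and
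\begin{equation}\label{Qgrad}
\|\nabla Q_tf\|\le C\min\big\{a(t)^{-1}\|f\|,\ a(t)^{\theta-1}[f]_\theta\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta=\alpha\kappa/(2+\alpha\kappa)$. We first treat those $\theta\in(0,1)$ for which $\theta(1+\zeta)>1$.

(1) We claim that, for small $t$,
\begin{equation}\label{Qhol}
[Q_tf]_\theta\le Ca(t)^{-\theta}\|f\|,\qquad[Q_tf]_\theta\le C[f]_\theta .
\end{equation}
Take $\delta$ from Lemma \ref{contract} with $c=1/(4c_a)$. If $|v|=\delta a(h)$, then $h^{1/\alpha}\le|v|/\delta$, and \eqref{comm} gives
$$\|D_vQ_hg\|\le\Big(\frac1{4c_a}+C_\delta h^{\kappa\theta}\Big)|v|^\theta[g]_\theta .$$
So $K=Q_h$ satisfies \eqref{step} for small $h$.

Let $f\in C_0(\R^d)$ and $u_t=Q_tf$. The set $\{u_t:0\le t\le1\}$ is compact in $C_0(\R^d)$, and hence uniformly equicontinuous. For $|v|\ge\delta a(t/2)$ we have
$$\|D_vu_t\|\le2\|f\|\le Ca(t)^{-\theta}\|f\|\,|v|^\theta .$$
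For such $v$ we also have $t^{1/\alpha}\le C|v|$, so \eqref{comm} gives $\|D_vu_t\|\le C[f]_\theta|v|^\theta$. Now apply Lemma \ref{iterate}, once with $w(t)=Ca(t)^{-\theta}\|f\|$ and once with $w=C[f]_\theta$. This proves \eqref{Qhol} for $f\in C_0(\R^d)$.

The first inequality is a bound in total variation, so it extends to $B_b(\R^d)$. The second extends by multiplying $f$ by cut-off functions $\chi(\cdot/n)$ and letting $n\to\infty$.

(2) Let $f\in B_b(\R^d)$ and $u_t=Q_tf$. Put
$$A=a(t/2),\qquad S=\sup_{t/2\le s\le t}[u_s]_\theta .$$
For $0<r=|v|\le A$, let $\ell=A(r/A)^{1-\zeta}\in[r,A]$, and choose $h\le t/2$ with $a(h)=\ell$. With $g=u_{t-h}$,
$$D_v^2u_t=D_vQ_h(D_vg)+D_v\big(D_vQ_hg-Q_hD_vg\big).$$
By \eqref{Qhol}, the first term is at most $C(r/\ell)^\theta r^\theta S$. By \eqref{comm} and $h\le\ell^\alpha$, the second is at most $CS\ell^{(1+\alpha\kappa)\theta}$. Since $(1-\zeta)(1+\alpha\kappa)=1+\zeta$, both $r^2/\ell$ and $\ell^{1+\alpha\kappa}$ are at most $CA(r/A)^{1+\zeta}$. Therefore
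\begin{equation}\label{second}
\|D_v^2u_t\|\le CSA^\theta(r/A)^{\theta(1+\zeta)} .
\end{equation}
The exponent exceeds $1$, so the bounded continuous function $u_t$ belongs to $C^1$; see \cite[Chapter V, Section 4]{St}.

To bound its gradient, choose $n\ge0$ with $A/2<2^nr\le A$, and use the identity
$$D_v=2^{-n}D_{2^nv}-\sum_{k=0}^{n-1}2^{-k-1}D_{2^kv}^2 .$$
By \eqref{second}, $\|D_vu_t\|\le CSA^{\theta-1}r$. Estimating $S$ by \eqref{Qhol}, we obtain \eqref{Qgrad}.

(3) For a smaller exponent $\theta'<\theta$, let $f_1$ be a mollification of $f$ at the scale $a(t)$. Then
$$\|f-f_1\|\le a(t)^{\theta'}[f]_{\theta'},\qquad[f_1]_\theta\le Ca(t)^{\theta'-\theta}[f]_{\theta'} .$$
Applying \eqref{Qgrad} to $f-f_1$ and to $f_1$ gives the claim for $\theta'$.
\end{proof}

\subsection{Large jumps}

\begin{proposition}\label{large}
The estimate \eqref{holder} holds for each $\theta\in(0,1)$ with $\theta\le\alpha$. If \eqref{mom} holds, then so does {\rm(i)}.
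\end{proposition}

\begin{proof}
Since $P_t=P_TP_{t-T}$, it suffices to consider $t\le T$ with $T$ small. Let $\|f\|\le1$.

(1) For $r=|x-y|\le a(t)$, \eqref{duhamel} and \eqref{Qgrad} give
$$|P_tf(x)-P_tf(y)|\le\frac{Cr}{a(t)}+C\int_0^1\big(1\wedge rs^{-1/\alpha}\big)\,ds .$$
The integral is at most $Cr^\theta$, both when $\theta<\alpha\wedge1$ and when $\theta=\alpha<1$. This proves \eqref{holder}, which is trivial for $r>a(t)$.

(2) By \eqref{kappa}, $\alpha+\gamma>1$. Fix $\theta$ with $(1-\alpha)\vee0<\theta<\gamma$. For a bounded Lipschitz function $g$ and $|z|>1$, the function $G_z(x)=g(x+\sigma(x)z)$ satisfies
$$|G_z(x)-G_z(y)|\le C(\|g\|+[g]_1)\big(1\wedge|z||x-y|^\gamma\big).$$
Hence $[G_z]_\theta\le C(\|g\|+[g]_1)|z|^{\theta/\gamma}$. By \eqref{Qgrad},
\begin{equation}\label{kernel}
\|\nabla Q_sBg\|\le k(s)(\|g\|+[g]_1),
\end{equation}
where
$$k(s)=C\int_{\{|z|>1\}}\min\big\{s^{-1/\alpha},\ s^{(\theta-1)/\alpha}|z|^{\theta/\gamma}\big\}\,\nu(dz).$$
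Splitting at $s=|z|^{-\alpha/\gamma}$, we see that the integral of the minimum over $s\in(0,1)$ is at most $C(1+m(|z|))$. So $k$ is integrable by \eqref{mom}.

Let $u^0_t=0$, and let $u^{n+1}_t$ be the right hand side of \eqref{duhamel} with $u^n_{t-s}$ in place of $P_{t-s}f$. Then $\|u^n_t\|\le1$, and $u^n_t\to P_tf$ uniformly. Put $L_n=\sup_{t\le T}a(t)[u^n_t]_1$. We use \eqref{kernel} for $s\le t/2$, and the first bound in \eqref{Qgrad} for $s>t/2$. This gives
$$L_{n+1}\le C+c_aL_n\int_0^Tk(s)\,ds .$$
For small $T$ the sequence $L_n$ is therefore bounded, and $[P_tf]_1\le C/a(t)$. The same two bounds now allow us to differentiate under the integral in \eqref{duhamel}. Thus $P_tf\in C^1$.
\end{proof}

\section{Proofs and examples}\label{S5}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and Corollary \ref{C}}

We first note that (iv) and (v) are equivalent for every $\alpha\in(0,2)$, every $\alpha$-rate and every $Z$. Indeed, (v) gives $\|\delta_v*\mu-\mu\|_{\Var}\le C|v|/a(t)$ for the law $\mu$ of $Z_t$, and (iv) follows. Conversely, assume (iv) and delete the large jumps. Propositions \ref{equiv} and \ref{grad} apply to the equation with $b=0$ and $\sigma=I$, for which \eqref{kappa} holds with $\beta=\gamma=1$ and $q=2$. They give (v) for the truncated process. The large jumps form an independent summand, so (v) holds for $Z$.

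\begin{proof}[Proof of Theorem $\ref{T2}$]
(1) In the first case, use all solutions $\varphi$ of $\varphi'=b(\varphi)$. By Peano's theorem and linear growth, there is a global solution starting from every point. In the second case, use all constant curves, with $K=\|b\|_\infty$. The laws of $\sigma(x)Z^0_t$ then have the overlap property by (iv) and \eqref{H}.

In both cases the frozen family of the truncated process $Z^0$ is flat, by Proposition \ref{equiv}. By Lemma \ref{freeze} and the remarks after \eqref{flat}, the family $\{\delta_xQ_h\}$ is flat too. Proposition \ref{large} now gives the assertions.

(2) By part (1), (iii) implies (i), and so does (iv) if $b$ is bounded. Clearly (i) implies (ii). It remains to derive (iii) and (iv) from (ii).

Statement (ii) holds for $Q_t$ as well. For $|v|\le a(h)$, \eqref{comm} with $\theta=1$ gives
$$|Q_hD_vg(x)|\le\|\delta_{x+v}Q_h-\delta_xQ_h\|_{\Var}\|g\|+Ch^\kappa a(h)[g]_1 .$$
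Hence $\{\delta_xQ_h\}$ is flat. Since $\nu_0=\nu$, the variable $\Xi$ in Lemma \ref{freeze} is deterministic. So flatness passes back to the laws of $\int_0^h\sigma(\varphi_s)\,dZ_s$, with large jumps deleted. This applies to all solutions of $\varphi'=b(\varphi)$, and also to the curve $\varphi\equiv0$, for which $K=|b(0)|$. Proposition \ref{equiv} yields (iii), and the overlap property for $\sigma(0)Z_t$. The latter is equivalent to (iv).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Take $\nu_0=\nu$ and $p=q=2$. Then \eqref{index} holds, because $\alpha(1+\gamma)\ge2$ and $\alpha\ge1$. Apply Theorem \ref{T2}(2).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{C}$]
In part (1), let $\nu_0$ be the restriction of $\nu$ to the unit ball. In part (2), let $\nu_0$ be the restriction of the stable measure to a small ball. Let $\mu$ be the law of $\int_0^tA_s\,dZ^0_s$, where $t\le1$ and $\|A_s\|\vee\|A_s^{-1}\|\le\Lambda$. In both cases, uniformly in $A$,
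\begin{equation}\label{fourier}
|\widehat\mu(\xi)|\le Ce^{-ct|\xi|^\alpha}.
\end{equation}
In particular $\mu$ has a smooth density, which we also denote by $\mu$.

(1) Let $a(t)=(t/\log(e/t))^{1/\alpha}$. This is an $\alpha'$-rate for every $\alpha'<\alpha$, and we choose $\alpha'>1$ with $\alpha'(1+\gamma)\ge2$. Take a Schwartz function $\psi$ with $\widehat\psi=1$ on the unit ball. Put $\psi_R=R^d\psi(R\,\cdot)$ with $R=K/a(t)$. By \eqref{fourier}, for $K$ large and fixed,
$$\|\mu-\mu*\psi_R\|_\infty\le Ct^{-d/\alpha}e^{-ctR^\alpha/2}\le Ct .$$
Also $\mu(|x|>1/2)\le Ct$ by Chebyshev's inequality. So the $L^1$ norms of $\mu$ and $\mu*\psi_R$ outside the unit ball tend to $0$ with $t$. Hence $\|\mu-\mu*\psi_R\|_{L^1}\to0$, and
$$\|\delta_v*\mu-\mu\|_{\Var}\le K\|\nabla\psi\|_{L^1}\frac{|v|}{a(t)}+o(1),$$
uniformly in $A$. Thus (iii) holds, and Theorem \ref{T1} gives the estimate.

Conversely, (i) with $a(t)=t^{1/\alpha}$ implies (v). Testing (v) on $e^{i\langle\xi,\cdot\rangle}$ gives
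$$|\xi|e^{-t\operatorname{Re}\phi_Z(\xi)}\le Ct^{-1/\alpha}.$$
The choice $t=(eC/|\xi|)^\alpha$ yields \eqref{symbol}.

(2) Let $r=t^{1/\alpha}$ and $\ell\ge1$. A jump of $Z^0$ larger than $\ell r$ occurs before time $t$ with probability at most $C\ell^{-\alpha}$. The other jumps contribute a variance of at most $Ct(\ell r)^{2-\alpha}$. So $\mu$ has mass at most $C\ell^{-\alpha}$ outside some ball of radius $\ell r$. By \eqref{fourier}, $\|\nabla\mu\|_\infty\le Cr^{-d-1}$. Hence, for $|v|\le r$,
$$\|\delta_v*\mu-\mu\|_{\Var}\le C\ell^{-\alpha}+C\ell^d|v|/r .$$
Taking $\ell$ large, we get (iii) for $Z^0$ with $a(t)=t^{1/\alpha}$. Finally, \eqref{index} holds with $q=2$ and $p>\alpha$ close to $\alpha$. Apply Theorem \ref{T2}(1).
\end{proof}

\subsection{Examples and the proof of Theorem \ref{T3}}

From now on $a(t)=t^{1/\alpha}$. The coefficients constructed below are locally Lipschitz with linear growth, so the equations have unique strong solutions.

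\begin{example}\label{curve}
Let $\alpha\in(0,2)$ and $1<k<2/\alpha$. Let $\nu$ be the image of $|s|^{-1-k\alpha}ds$ under the map $s\mapsto(s,|s|^k)\in\R^2$. By scaling, $Z_t$ has the law of ${\rm diag}(t^{1/(k\alpha)},t^{1/\alpha})Z_1$, up to a translation.

The map $(s_1,s_2)\mapsto(s_1+s_2,|s_1|^k+|s_2|^k)$ has non-zero Jacobian for $s_1\ne s_2$. So the sum of two jumps has a density. As $\nu$ is infinite, $Z_1$ has a density too; see \cite[Theorem 27.7]{Sa}. For $t\le1$, a shift of $Z_t$ by at most $\eps t^{1/\alpha}$ corresponds to a shift of $Z_1$ by at most $\eps$. The continuity of translations in $L^1$ therefore gives (iv), and hence (v).

For $\alpha\ge1$, Theorem \ref{T1} gives the rate $t^{-1/\alpha}$ for all Lipschitz $\sigma$ and all bounded drifts satisfying \eqref{H}. Yet $\nu$ has no absolutely continuous part and its coordinates are dependent. It also violates the usual ellipticity condition on the small jumps, since
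$$\int_{\{|z|\le r\}}z_2^2\,\nu(dz)\asymp r^{k(2-\alpha)}=o(r^{2-\alpha}),\qquad r\to0 .$$
\end{example}

Fix $\chi\in C_c^\infty((-2,2))$ with $\chi(y)=y$ on $[-1,1]$.

\begin{proof}[Proof of Theorem $\ref{T3}(1)$]
Take $k=2$ in Example \ref{curve}, and keep only the jumps with $|s|\le1/2$. This preserves (iv), and $\nu(|z|>r)\le Cr^{-2\alpha}$. We have $Z_t=(S_t,[S]_t-ct)$, where $S$ is a symmetric L\'evy martingale and $c=\Ee[S]_1$. Let
$$b=\begin{pmatrix}0\\ c\end{pmatrix},\qquad\sigma(x)=\begin{pmatrix}1&0\\ 2\chi(x_1)&1\end{pmatrix}.$$
The solution started from $(0,y)$ is $X_t=(S_t,\ y+S_t^2+V_t)$, where
$$V_t=2\int_0^t\chi(S_{s-})\,dS_s+[S]_t-S_t^2 .$$
By It\^o's formula, $V_t=0$ on the event $\{\sup_{s\le t}|S_s|<1\}$. This event has positive probability: exclude the jumps larger than a small number, and apply Doob's inequality to the rest.

Let $f$ be the indicator of the parabola $\{x_2=x_1^2\}$. Then $P_tf(0,y)=\Pp(V_t=-y)$. This is positive at $y=0$ and zero for all but countably many $y$. So $P_tf$ is discontinuous.
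\end{proof}

The other two examples use a one-dimensional noise whose smoothing at certain scales comes from pairs of much larger jumps that almost cancel. Fix $p_0\in(1\vee\alpha,2)$ and a large integer $n_0$. For $n\ge n_0$, put
$$t_n=e^{-n!},\qquad r_n=t_n^{1/\alpha},\qquad\rho_n=t_n^{1/p_0},\qquad\lambda_n=\frac{r_n}{4n},$$
$$z_n^+=\rho_n+\lambda_n,\qquad z_n^-=-\rho_n,\qquad I_n=(r_n/n,\ nr_n).$$
Note that $t_{n+1}=t_n^{n+1}$, and that $\rho_n/r_n=e^{c\,n!}$ for some $c>0$. Let $\nu_*$ be the restriction of $|z|^{-1-\alpha}dz$ to $\{|z|\le1,\ |z|\notin\bigcup_nI_n\}$, and define
\begin{equation}\label{nu}
\nu=\nu_*+\sum_{n\ge n_0}\frac{n^8}{t_n}\big(\delta_{z_n^+}+\delta_{z_n^-}\big).
\end{equation}
Then $\int|z|^p\,\nu(dz)<\infty$ for every $p>p_0$.

\begin{lemma}\label{noise}
The L\'evy process $Z$ given by \eqref{nu} satisfies {\rm(iv)}, and hence {\rm(v)}. Moreover, outside an event whose probability tends to $0$ as $n\to\infty$,
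\begin{equation}\label{decomp}
Z_s=c_ns+z_n^+N_s^++z_n^-N_s^-+M_s,\qquad0\le s\le t_n .
\end{equation}
Here $|c_n|t_n=o(\rho_n)$, and $N^\pm$ are independent Poisson processes of rate $n^8/t_n$. The process $M$ is an independent L\'evy martingale with jumps bounded by $r_n$, and $\Ee M_{t_n}^2=o(r_n^2)$.
\end{lemma}

\begin{proof}
(1) Let $r=t^{1/\alpha}$ be small, and let $\mu$ be the law of $Z_t$. Suppose that $\ell\le2r$ and that $J=[\ell/2,\ell]$ meets no $I_n$. Then $t\nu\ge\frac18U$, where $U$ is the uniform law on $J$. Hence $\mu\ge(1-e^{-1/8})\,U*\mu'$ for some probability measure $\mu'$. With $c_0=(1-e^{-1/8})/2$, it follows that
\begin{equation}\label{single}
\|\delta_v*\mu-\mu\|_{\Var}\le2-2c_0\qquad\text{for }|v|\le\ell/4 .
\end{equation}
If $r$ lies in no $I_n$, we can take $\ell=r$ or $\ell=2r$, and we are done.

If $r\in I_n$, take $\ell=r_n/n$, so that \eqref{single} holds for $|v|\le\lambda_n$. Any $v$ with $|v|\le r$ can be written as $j\lambda_n+v'$, with an integer $|j|\le4n^2$ and $|v'|\le\lambda_n$. Adding $j$ to the numbers of jumps of sizes $z_n^+$ and $z_n^-$ shifts $Z_t$ by $j\lambda_n$. These numbers are independent Poisson variables of mean $n^8t/t_n\ge n^6$. A unit shift of a Poisson variable $N$ changes its law by $\Ee|N/\Ee N-1|\le(\Ee N)^{-1/2}$ in total variation. Therefore
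$$\|\delta_v*\mu-\mu\|_{\Var}\le2-2c_0+8/n\qquad\text{for }|v|\le r .$$
This proves (iv).

(2) Consider the jumps coming from $\nu_*$ on $\{|z|\ge nr_n\}$, and from the atoms of index $k<n$. The probability that one of them occurs before $t_n$ is at most
$$Cn^{-\alpha}+2n^9t_n/t_{n-1},$$
which tends to $0$. Let $M$ be the compensated sum of the jumps coming from $\nu_*$ on $\{|z|\le r_n/n\}$, and from the atoms of index $k>n$. Then
$$\Ee M_{t_n}^2\le Cn^{\alpha-2}r_n^2+C\sum_{k>n}k^8t_k^{2/p_0-1}=o(r_n^2).$$
As $\nu_*$ is symmetric, \eqref{decomp} holds with $c_n=-\sum_{k\le n}k^8\lambda_k/t_k$. Finally,
$$|c_n|t_n\le n^8\lambda_n+n^9t_n^{1-1/n}=o(\rho_n),$$
because $p_0>1\vee\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T3}(2)$]
Use \eqref{nu} with $1\vee\alpha(1+\gamma)<p_0<p$. Put
$$k_n=\frac{\lambda_n}{\rho_n(\rho_n+\lambda_n)},\qquad\ell_n=n^{10}\rho_n,\qquad\sigma(x)=1+\sum_{n\ge n_0}k_n\ell_n\,\chi\Big(\frac{x-n}{\ell_n}\Big).$$
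The terms of the sum have disjoint supports. The $\gamma$-H\"older norm of the $n$-th term is at most
$$Ck_n\ell_n^{1-\gamma}\le Cn^{10}r_n\rho_n^{-1-\gamma},$$
which tends to $0$ since $p_0>\alpha(1+\gamma)$. So \eqref{H} holds for large $n_0$.

Start $X$ from $n+y$, where $0\le y\le r_n$. Let $Y$ solve $dY=(1+k_nY_-)\,dZ$ with $Y_0=y$. Then $X-n=Y$ until $Y$ leaves $[-\ell_n,\ell_n]$.

Let $F(u)=k_n^{-1}\log(1+k_nu)$. Since $k_n\ell_n\to0$, we have $F(u)/u\to1$ uniformly on $0<|u|\le\ell_n$, and $|F(u)-u|\le k_nu^2$ there. The constant $k_n$ was chosen so that
$$(1+k_nz_n^+)(1+k_nz_n^-)=1,\qquad\text{that is,}\qquad F(z_n^-)=-F(z_n^+).$$
The Dol\'eans-Dade formula shows that, when \eqref{decomp} holds,
\begin{equation}\label{lattice}
F(Y_s)=F(y)+c_ns+F(z_n^+)(N_s^+-N_s^-)+M'_s,\qquad s\le t_n,
\end{equation}
where $M'_s=M_s+\sum_{u\le s}(F(\Delta M_u)-\Delta M_u)$.

Since $k_nr_n\to0$, Doob's inequality gives
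$$\Ee\sup_{s\le t_n}|M'_s|\le2(\Ee M_{t_n}^2)^{1/2}+k_n\Ee M_{t_n}^2=o(r_n).$$
Hence there are positive numbers $\eps_n\to0$ such that, with probability tending to $1$, \eqref{lattice} holds and
$$\sup_{s\le t_n}|M'_s|\le\eps_nr_n,\qquad N^+_{t_n}+N^-_{t_n}\le n^9 .$$
On this event $|F(Y_s)|\le3n^9\rho_n$ for all $s\le t_n$. So $Y$ stays in $(-\ell_n,\ell_n)$, and
$$F(X_{t_n}-n)\in F(y)+c_nt_n+F(z_n^+)\mathbb Z+[-\eps_nr_n,\eps_nr_n].$$
For large $n$, the sets on the right for $y=0$ and $y=4\eps_nr_n$ are disjoint, because $F(z_n^+)\sim\rho_n\gg r_n$. Thus
$$\|\delta_nP_{t_n}-\delta_{n+4\eps_nr_n}P_{t_n}\|_{\Var}\to2 .$$
Since $4\eps_nr_n=o(a(t_n))$, statement (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T3}(3)$]
Use \eqref{nu} with any $p_0\in(\alpha,2)$. Divide $[0,t_n]$ into $L=n^{17}$ equal intervals. Choose a smooth function $A_n:\R\to[1,2]$ that equals $1$ outside $(0,t_n)$. We require that it equal $1+3^{-i}$ on the $i$-th interval, apart from an exceptional set of total length at most $t_n/L$.

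Let $\sigma(x)=1$ for $x\le0$, and
$$\sigma(x)=1+\sum_{n\ge n_0}\big(A_n(\log(x_n/x))-1\big),\qquad x>0 .$$
If $x_n\to\infty$ fast enough, the terms have disjoint supports, and the derivatives of the $n$-th term of order up to $n$ are bounded by $1$. Then $\sigma\in C_b^\infty$ and $1\le\sigma\le2$. The curve $\varphi_s=e^{-s}x_n$ solves $\varphi'=b(\varphi)$, and $\sigma(\varphi_s)=A_n(s)$ for $s\le t_n$.

The process $N^++N^-$ jumps twice in one of the $L$ intervals with probability at most $L(2n^8/L)^2=4/n$. It jumps in the exceptional set with probability at most $2n^8/L$. Also $\Ee(\int_0^{t_n}A_n\,dM)^2=o(r_n^2)$. By \eqref{decomp}, there are constants $c_n'$ and positive numbers $\eps_n\to0$ such that, with probability tending to $1$,
$$\int_0^{t_n}\sigma(\varphi_s)\,dZ_s\in c_n'+\Gamma_n+[-\eps_nr_n,\eps_nr_n],$$
where
$$\Gamma_n=\Big\{\sum_{i=1}^L(1+3^{-i})y_i:\ y_i\in\{0,z_n^+,z_n^-\}\Big\}.$$

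The sums $\sum_i(1+3^{-i})e_i$ with $e_i\in\{0,\pm1\}$ are distinct multiples of $3^{-L}$. So, for large $n$, distinct points of $\Gamma_n$ differ by at least $3^{-L}\rho_n-2L\lambda_n\ge r_n$. The overlap of the law of the integral with its shift by $3\eps_nr_n$ therefore tends to $0$. Thus (iii) fails, and so does (ii) by Theorem \ref{T1}.
\end{proof}

\end{document}
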